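\documentclass[10pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\dx}{\mathrm{d}x}
\newcommand{\dpp}{\mathrm{d}p}
\newcommand{\dt}{\mathrm{d}t}
\newcommand{\ds}{\mathrm{d}s}
\newcommand{\one}{\mathbf 1}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calS}{\mathcal S}
\newcommand{\intxp}{\iint_{\R^3\times\R^3}}

\title{A short proof of global existence for the Fermi--Dirac BGK model}
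\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Choi, Hwang, and Song: the Fermi--Dirac BGK equation has a global mild solution for every initial datum that obeys the Pauli bound and has finite mass and kinetic energy. The solution conserves mass, momentum, and energy, and it satisfies the H-theorem when the datum has a second moment in space. The local equilibrium is never regularized. The gain term is found as a fixed point of a weak-$*$ continuous map, and the H-theorem comes from Jensen's inequality. Maxwellian, finite-temperature, and saturated equilibria are written as rescalings of one compact family of profiles, so the same lemmas also give the semiclassical limit.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Fermi--Dirac BGK equation}

The subject of this note is the Cauchy problem
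\begin{equation}\label{eq:BGK}
 \partial_t f+p\cdot\nabla_x f=\calF_\hbar(f)-f,\quad f|_{t=0}=f_0,\quad (t,x,p)\in Q:=(0,\infty)\times\R^3\times\R^3,
\end{equation}
for a distribution subject to the Pauli bound $0\le f\le 1/\hbar$. It describes a gas of fermions relaxing to its local equilibrium $\calF_\hbar(f)$. We include the classical case $\hbar=0$ in the definitions, with $1/0:=\infty$.

Call a function $g=g(p)$ \emph{$\hbar$-admissible} if $0\le g\le1/\hbar$ and $(1+|p|^2)g\in L^1(\R^3)$. Its moments are
\[
 m(g)=(N_g,P_g,E_g):=\int_{\R^3}(1,p,|p|^2)g\,\dpp .
\]
If $N_g>0$, its mean velocity and internal energy are
\[
 u_g:=\frac{P_g}{N_g},\quad \calE_g:=E_g-\frac{|P_g|^2}{N_g}=\int_{\R^3}|p-u_g|^2g\,\dpp>0 .
\]
An \emph{$\hbar$-equilibrium} is the zero function or a function of one of the forms
\begin{equation}\label{eq:equil}
 \frac1{e^{a|p-u|^2+c}+\hbar}\quad\text{(finite temperature)},\qquad
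 \frac1\hbar\one_{\{|p-u|\le r\}}\quad\text{(saturated, for $\hbar>0$ only)},
\end{equation}
where $a,r>0$, $c\in\R$, and $u\in\R^3$. Proposition \ref{prop:equil} shows that exactly one $\hbar$-equilibrium $\calF_\hbar(g)$ satisfies
\begin{equation}\label{eq:match}
 m(\calF_\hbar(g))=m(g).
\end{equation}
For $\hbar>0$ this is the local equilibrium of \cite{CHS26}, whose formulas for $a,c,u,r$ are the equations \eqref{eq:match} written out. For $\hbar=0$ it is the local Maxwellian $M(g)$. In \eqref{eq:BGK}, the map $\calF_\hbar$ acts on $f(t,x,\cdot)$ at each $(t,x)$.

The entropy density of the model is
\[
 \eta_\hbar(z):=z\log z+\frac1\hbar(1-\hbar z)\log(1-\hbar z),\quad \eta_0(z):=z\log z-z,
\]
where $0\log0=0$. It is continuous and strictly convex for $0\le z\le1/\hbar$, and $\eta_\hbar'(z)=\log\frac z{1-\hbar z}$ in the interior.

Let us recall what is known. Perthame \cite{Per89} solved the classical BGK equation for large data by combining velocity averaging \cite{GLPS88} with a local gain of one velocity moment. For fermions, Bae and Yun constructed solutions near a global equilibrium \cite{BY20} and unsaturated stationary solutions in a slab \cite{BY20S}. Both families in \eqref{eq:equil} occur in Lu's classification of the equilibria of the Boltzmann--Fermi--Dirac equation \cite{Lu01}.

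The large-data problem for \eqref{eq:BGK}, with vacuum and saturation allowed, was solved by Choi, Hwang, and Song \cite{CHS26}, who also justified the limit $\hbar\to0$. We know of no other proof of their results. As in the work of Koo and Song \cite{KS25} on a barotropic model, they replace the equilibrium by a Lipschitz approximation, solve the modified equation by Picard iteration, and then remove the approximation. For other BGK models, fixed point theorems of Schauder type have been used in place of Picard iteration, notably by Berthelin and Bouchut \cite{BB00} for isentropic gas dynamics; see also \cite{CKT25}. We take that route here.

\subsection{Main results}

The two theorems below are Theorems 1.1 and 1.2 of \cite{CHS26}. Our contribution is a simpler proof.

Much of the work in \cite{CHS26} is caused by the approximate equilibrium, which does not satisfy \eqref{eq:match}. It requires a uniform moment bound, a Lipschitz estimate, a consistency result at saturation, and control of the mass defect. All four become unnecessary if the unknown is the exact gain term $G=\calF_\hbar(f)$. Write
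\begin{equation}\label{eq:S}
 \calS(f_0,G)(t,x,p):=e^{-t}f_0(x-tp,p)+\int_0^te^{-(t-s)}G(s,x-(t-s)p,p)\,\ds,
\end{equation}
so that \eqref{eq:BGK} becomes $G=\calF_\hbar(\calS(f_0,G))$. The weights $e^{-t}$ and $e^{-(t-s)}\,\ds$ have total mass one, so $\calS$ is an average. Together with \eqref{eq:match}, this gives an invariant convex set of gain terms, which the Pauli bound makes weak-$*$ compact. Only continuity remains to be checked. That is a local question, so no tightness in $x$ is needed. Because $\calS$ is an average, Jensen's inequality also gives the H-theorem, with no truncation of $\eta_\hbar'$.

Let $L^1_2$ be the space of functions on $\R^3\times\R^3$ with finite norm $\|g\|_{L^1_2}:=\iint(1+|p|^2)|g|\,\dx\dpp$. The entropy and the entropy gap are
\[
 \mathscr H_\hbar(g):=\intxp\eta_\hbar(g)\,\dx\dpp,\quad
 \mathscr D_\hbar(g):=\int_{\R^3}\left(\int_{\R^3}\eta_\hbar(g)\,\dpp-\int_{\R^3}\eta_\hbar(\calF_\hbar(g))\,\dpp\right)\dx .
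\]
By a \emph{mild solution} of \eqref{eq:BGK} we mean a function
\[
 f\in C([0,\infty);L^1(\R^3\times\R^3))\cap L^\infty([0,\infty);L^1_2),\quad 0\le f\le1/\hbar,
\]
such that $f(t)=\calS(f_0,\calF_\hbar(f))(t)$ in $L^1(\R^3\times\R^3)$ for all $t\ge0$.

\begin{theorem}\label{thm:main}
Let $\hbar>0$, and let $f_0\in L^1_2$ satisfy $0\le f_0\le1/\hbar$. Then \eqref{eq:BGK} has a mild solution. Every mild solution $f$ satisfies
\begin{equation}\label{eq:cons}
 \intxp(1,p,|p|^2)f(t)\,\dx\dpp=\intxp(1,p,|p|^2)f_0\,\dx\dpp\quad\text{for all }t\ge0 .
\end{equation}
If also $|x|^2f_0\in L^1(\R^3\times\R^3)$, then $\mathscr H_\hbar(f(t))$ and $\mathscr D_\hbar(f(t))\ge0$ are bounded on bounded time intervals, and
\begin{equation}\label{eq:H}
 \mathscr H_\hbar(f(t))+\int_0^t\mathscr D_\hbar(f(s))\,\ds\le\mathscr H_\hbar(f_0)\quad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

To prove that $\calF_\hbar$ is continuous, we describe an equilibrium by its height $A$, a width, and its center. Its shape then depends only on $\lambda=\hbar A\in[0,1]$, and varies continuously from a Gaussian at $\lambda=0$ to the indicator of a ball at $\lambda=1$. This replaces the monotonicity theorem that \cite{CHS26} takes from \cite{BY20}, as well as the separate analyses of saturation and of the limit $\hbar\to0$. The second theorem then follows in a few lines, without renormalization.

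\begin{theorem}\label{thm:semi}
Let $\hbar_n\downarrow0$, and let $f_n$ be a mild solution with parameter $\hbar_n$ and datum $0\le f_{0,n}\le1/\hbar_n$. Suppose that $f_{0,n}\to f_0$ in $L^1(\R^3\times\R^3)$ and
\[
 \sup_n\intxp\left(1+|x|^2+|p|^2+|\log f_{0,n}|\right)f_{0,n}\,\dx\dpp<\infty .
\]
Then a subsequence of $(f_n)$ converges in $C([0,T];L^1(\R^3\times\R^3))$, for all $T>0$, to a mild solution of $\partial_tf+p\cdot\nabla_xf=M(f)-f$ with datum $f_0$.
\end{theorem}

\begin{remark}
No result from kinetic theory is assumed. Besides basic measure theory and functional analysis, we use two theorems.
\begin{enumerate}[label=(\roman*)]
\item Schauder--Tychonoff \cite{Tyc35}: a continuous map of a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.
\item Dunford--Pettis \cite[Theorem 4.30]{Bre11}: for open $\Omega\subset\R^d$, a bounded sequence $(g_n)$ in $L^1(\Omega)$ is relatively weakly compact if and only if it is uniformly integrable and tight, that is, $\sup_n\int_{\{|g_n|>j\}\cup\{|y|>j\}}|g_n(y)|\,\dd y\to0$ as $j\to\infty$.
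\end{enumerate}
The second is needed only for Theorem \ref{thm:semi}, and Remark \ref{rem:delay} shows how to avoid the first.
\end{remark}

\begin{remark}
Several ingredients are known, and are proved again here for completeness. Lemma \ref{lem:compare} consists of the classical bathtub and Gibbs principles, with the same proofs as in \cite{CHS26}. Proposition \ref{prop:equil}(i) goes back to \cite{Lu01}. Continuity of the equilibrium for fixed $\hbar$ is \cite[Proposition 2.2]{CHS26}, and its dependence on $\hbar$ is studied in \cite[Appendix A]{ABL19} and \cite[Appendix C]{Bor23}. Lemma \ref{lem:average} is a form of the averaging lemma of \cite{GLPS88}. Its proof in physical space is in the spirit of \cite{JV03} and of the Peierls integral equation of neutron transport. The estimate \eqref{eq:third} is Perthame's \cite{Per89}, and we obtain it by the crossing-time argument of \cite[Lemma 3.1]{CHS26}. Applying Jensen's inequality to the Duhamel formula is a familiar device for relaxation models; compare \cite{BB00}.
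\end{remark}

Section \ref{sec:equil} treats the equilibrium map. The solution is constructed in Section \ref{sec:exist}, and Section \ref{sec:H} completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:semi} is proved in Section \ref{sec:semi}.

\section{Parametrization of the Fermi--Dirac equilibrium}\label{sec:equil}

\subsection{Comparison inequalities}

Saturated equilibria minimize the energy, and all equilibria minimize the entropy.

\begin{lemma}\label{lem:compare}
Let $\hbar\ge0$, let $g$ be $\hbar$-admissible, and let $F$ be an $\hbar$-equilibrium.
\begin{enumerate}[label=(\roman*)]
\item If $F$ is saturated and $(N_g,P_g)=(N_F,P_F)$, then $\calE_g\ge\calE_F$.
\item If $m(g)=m(F)$, then $\int_{\R^3}\eta_\hbar(g)\,\dpp\ge\int_{\R^3}\eta_\hbar(F)\,\dpp$.
\end{enumerate}
In each case, equality forces $g=F$ almost everywhere.
\end{lemma}

\begin{proof}
(i) In the notation of \eqref{eq:equil},
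\[
 \calE_g-\calE_F=\int_{\R^3}(|p-u|^2-r^2)(g-F)\,\dpp=\int_{\R^3}\big||p-u|^2-r^2\big|\,|g-F|\,\dpp,
\]
because $g\le F$ inside the ball and $g\ge F$ outside it.

(ii) If $F=0$, then $g=0$. If $F$ is saturated, then $g=F$ by (i). Otherwise $\eta_\hbar'(F)=-a|p-u|^2-c$, and strict convexity gives
\[
 \eta_\hbar(g)\ge\eta_\hbar(F)-(a|p-u|^2+c)(g-F),
\]
with equality only where $g=F$. The function $\eta_\hbar(F)$ is integrable by Gaussian decay, and the last term has integral zero.
\end{proof}

\subsection{A compact family of profiles}

For $0\le\lambda<1$, put $\ell(\lambda):=1+\frac\lambda2+\frac{\lambda^2}3+\cdots$, so that $1-\lambda=e^{-\lambda\ell(\lambda)}$. For $q\in\R^3$, define
\[
 \phi_\lambda(q):=\frac1{\lambda+(1-\lambda)e^{\ell(\lambda)|q|^2}}=\frac1{\lambda+e^{\ell(\lambda)(|q|^2-\lambda)}},\qquad \phi_1(q):=\one_{\{|q|\le1\}} .
\]
The first expression gives $\phi_\lambda\le1$. Using the second one for $|q|\ge1$, together with $\ell\ge1$, we find $\phi_\lambda(q)\le e^{1-|q|^2}$ for all $q$ and $\lambda$. Since $\ell(\lambda)\to\infty$ as $\lambda\uparrow1$, the second expression also shows that $\lambda\mapsto\phi_\lambda(q)$ is continuous on $[0,1]$ whenever $|q|\ne1$. By dominated convergence, $\lambda\mapsto\phi_\lambda$ is continuous from $[0,1]$ to $L^1(\R^3)$, and
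\[
 b_0(\lambda):=\int_{\R^3}\phi_\lambda\,\dd q,\quad b_2(\lambda):=\int_{\R^3}|q|^2\phi_\lambda\,\dd q,\quad \gamma:=b_0^{5/2}b_2^{-3/2}
\]
are continuous and positive on the closed interval $[0,1]$.

The nonzero $\hbar$-equilibria are exactly the functions
\begin{equation}\label{eq:param}
 F(p)=A\,\phi_{\hbar A}\Big(\frac{p-u}r\Big),\quad A,r>0,\quad \hbar A\le1,\quad u\in\R^3 .
\end{equation}
Indeed, $\hbar A=1$ gives the saturated ones, and $\hbar A<1$ gives the others, with $e^c=1/A-\hbar$ and $a=\ell(\hbar A)/r^2$. By scaling,
\begin{equation}\label{eq:scaling}
 u_F=u,\quad N_F=Ar^3b_0(\hbar A),\quad \calE_F=Ar^5b_2(\hbar A),\quad N_F^{5/2}\calE_F^{-3/2}=A\gamma(\hbar A).
\end{equation}

\begin{proposition}\label{prop:equil}
Let $\hbar\ge0$, and let $g$ be $\hbar$-admissible.
\begin{enumerate}[label=(\roman*)]
\item Exactly one $\hbar$-equilibrium $\calF_\hbar(g)$ has the moments $m(g)$.
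\item If $0\le\hbar_n\to\hbar$, each $g_n$ is $\hbar_n$-admissible, and $m(g_n)\to m(g)$, then $\calF_{\hbar_n}(g_n)\to\calF_\hbar(g)$ in $L^1(\R^3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{lem:compare}(ii), applied in both directions, two equilibria with the same moments have the same entropy, and therefore coincide. For existence, take the zero function if $N_g=0$. If $N_g>0$, then by \eqref{eq:scaling} the function \eqref{eq:param} has the moments $m(g)$ if and only if
\begin{equation}\label{eq:system}
 u=u_g,\quad A\gamma(\hbar A)=N_g^{5/2}\calE_g^{-3/2},\quad r^3=\frac{N_g}{Ab_0(\hbar A)} .
\end{equation}
Only the middle equation has to be solved, and it is linear if $\hbar=0$. If $\hbar>0$, let $F$ be the saturated equilibrium with the mass and momentum of $g$. Lemma \ref{lem:compare}(i) gives
\[
 0<N_g^{5/2}\calE_g^{-3/2}\le N_F^{5/2}\calE_F^{-3/2}=\gamma(1)/\hbar,
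\]
so the intermediate value theorem provides a solution $A\in(0,1/\hbar]$.

(ii) If $N_g=0$, then $\|\calF_{\hbar_n}(g_n)\|_{L^1}=N_{g_n}\to0$. Otherwise $\calE_g>0$, and for large $n$ we let $(A_n,r_n,u_n)$ be the parameters of $\calF_{\hbar_n}(g_n)$. Since $b_0$ and $\gamma$ lie between positive constants, \eqref{eq:system} confines these parameters to a compact subset of $(0,\infty)^2\times\R^3$. Any limit point satisfies $\hbar A\le1$ and \eqref{eq:system}, so it represents $\calF_\hbar(g)$ by (i). The claim follows because $A\phi_\lambda((\cdot-u)/r)\in L^1(\R^3)$ depends continuously on $(\lambda,A,r,u)$.
\end{proof}

In particular, $\calF_\hbar(f)(t,x,\cdot)$ is a continuous $L^1$-valued function of $m(f)(t,x)$. Hence $\calF_\hbar(f)$ is measurable on $Q$ when $f$ is.

\section{Compactness and construction of the solution}\label{sec:exist}

\subsection{Compactness of the macroscopic moments}

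Let $B_L\subset\R^3$ be the open ball of radius $L$ about the origin. For a function $g$ on $\R\times\R^3\times B_L$, set
\[
 \calA g(t,x):=\int_{B_L}\int_0^\infty e^{-s}g(t-s,x-sp,p)\,\ds\dpp .
\]
By Minkowski's inequality, $\calA$ is bounded from $L^1(\R^4\times B_L)$ to $L^1(\R^4)$ and from $L^2(\R^4\times B_L)$ to $L^2(\R^4)$.

\begin{lemma}\label{lem:average}
Let $U\subset\R^4$ and $\Omega\subset\R^4\times B_L$ be bounded open sets. If $g_n$ vanishes outside $\Omega$ and $g_n\rightharpoonup0$ weakly in $L^1(\Omega)$, then $\calA g_n\to0$ strongly in $L^1(U)$.
\end{lemma}

\begin{proof}
The $L^2$ adjoint of $\calA$ is $\calA^*\rho(t,x,p)=\int_0^\infty e^{-\sigma}\rho(t+\sigma,x+\sigma p)\,\dd\sigma$. Substituting $\tau=s-\sigma$ and then $y=\tau p$, we get
\[
 \calA\calA^*\rho(t,x)=\frac12\int_\R\int_{B_L}e^{-|\tau|}\rho(t-\tau,x-\tau p)\,\dpp\dd\tau=(K*\rho)(t,x),\quad
 K(\tau,y):=\frac{e^{-|\tau|}}{2|\tau|^3}\one_{\{|y|<L|\tau|\}} .
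\]
The kernel $K$ is integrable on $\R^4$, with integral $|B_L|$. Convolution with the bounded kernel $\min\{K,j\}$ is a Hilbert--Schmidt operator on $L^2(U)$. By Young's inequality, it converges in operator norm to convolution with $K$ as $j\to\infty$. Thus $(\one_U\calA)(\one_U\calA)^*$ is compact, and hence so is $\one_U\calA:L^2(\R^4\times B_L)\to L^2(U)$.

If the $g_n$ are uniformly bounded, as they will be for Theorem \ref{thm:main}, then $g_n\rightharpoonup0$ in $L^2$ and we are done. In general, $g_n\one_{\{|g_n|\le j\}}$ is bounded in $L^2$ for each $j$, and by the Dunford--Pettis theorem the remainder tends to zero in $L^1$ as $j\to\infty$, uniformly in $n$. So $(\calA g_n)$ is totally bounded in $L^1(U)$. It tends to zero weakly, and therefore strongly.
\end{proof}

We apply the lemma to pairs $(f_0,G)$ such that, for a fixed constant $C_0$,
\begin{equation}\label{eq:bounds}
 f_0\ge0,\quad G\ge0,\quad \|f_0\|_{L^1_2}\le C_0,\quad \|G(t)\|_{L^1_2}\le C_0\ \text{ for a.e. }t>0 .
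\end{equation}
Free transport is a strongly continuous group of isometries of $L^1_2$, and \eqref{eq:S} is an average. Thus \eqref{eq:bounds} implies
\begin{equation}\label{eq:S-bound}
 0\le\calS(f_0,G)\in C([0,\infty);L^1_2),\quad \sup_{t\ge0}\|\calS(f_0,G)(t)\|_{L^1_2}\le C_0 .
\end{equation}
Write $G_n\rightharpoonup G$ for weak convergence in $L^1(\Omega)$ for every bounded open $\Omega\subset Q$. The conditions on $G$ in \eqref{eq:bounds} pass to such limits. Indeed, for $G\ge0$ the norm bound says that $\int_J\iint_B(1+|p|^2)G\,\dx\dpp\dt\le C_0|J|$ for all bounded intervals $J\subset(0,\infty)$ and all balls $B\subset\R^6$.

\begin{proposition}\label{prop:moments}
Let $(f_{0,n},G_n)$ and $(f_0,G)$ satisfy \eqref{eq:bounds}, with $f_{0,n}\to f_0$ in $L^1$ and $G_n\rightharpoonup G$. Put $f_n:=\calS(f_{0,n},G_n)$ and $f:=\calS(f_0,G)$. Then $m(f_n)\to m(f)$ in $L^1((0,T)\times B_R)$ for all $T,R>0$.

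If moreover $0\le\hbar_n\to\hbar$, $f_n\le1/\hbar_n$, and $f\le1/\hbar$, then $\calF_{\hbar_n}(f_n)\to\calF_\hbar(f)$ in measure on bounded subsets of $Q$.
\end{proposition}

\begin{proof}
Let $U:=(0,T)\times B_R$, $L\ge1$, and $\psi\in\{1,p_1,p_2,p_3,|p|^2\}$.

\emph{Step 1: large velocities.} A trajectory $\tau\mapsto y+\tau p$ stays in $B_R$ for a time at most $2R/|p|$. Integrating \eqref{eq:S} along trajectories, we obtain
\begin{equation}\label{eq:third}
 \iint_U\int_{\R^3}|p|^3f_n\,\dpp\dx\dt\le2R\intxp|p|^2\left(f_{0,n}+\int_0^TG_n(s)\,\ds\right)\dx\dpp\le2R(1+T)C_0,
\end{equation}
and likewise for $f$. Since $|\psi|\le|p|^3/L$ outside $B_L$, the function $\int_{|p|\ge L}\psi(f_n-f)\,\dpp$ has norm at most $4R(1+T)C_0/L$ in $L^1(U)$.

\emph{Step 2: bounded velocities.} Let $g_n:=\psi(G_n-G)$ on $\Omega:=(0,T)\times B_{R+LT}\times B_L$, and $g_n:=0$ elsewhere. By \eqref{eq:S} and Lemma \ref{lem:average},
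\[
 \left\|\int_{B_L}\psi(f_n-f)\,\dpp\right\|_{L^1(U)}\le L^2\|f_{0,n}-f_0\|_{L^1}+\|\calA g_n\|_{L^1(U)}\to0 .
\]
Letting $n\to\infty$ and then $L\to\infty$ proves the first assertion.

\emph{Step 3: the equilibria.} Every subsequence has a further subsequence along which $m(f_n)\to m(f)$ for almost every $(t,x)$. By Proposition \ref{prop:equil}(ii), along this subsequence
\[
 \int_{B_L}\min\{1,|\calF_{\hbar_n}(f_n)-\calF_\hbar(f)|\}\,\dpp\to0\quad\text{for a.e. }(t,x).
\]
By bounded convergence, the integral of the left-hand side over $U$ tends to zero. This gives convergence in measure on $U\times B_L$, and hence the second assertion.
\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of existence in Theorem \ref{thm:main}]
Put $C_0:=\|f_0\|_{L^1_2}$ and
\[
 \calC:=\left\{G\in L^\infty(Q):\ 0\le G\le1/\hbar,\ \ \|G(t)\|_{L^1_2}\le C_0\text{ for a.e. }t>0\right\},\quad
 \Phi(G):=\calF_\hbar(\calS(f_0,G)).
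\]
The set $\calC$ is nonempty, convex, and bounded in $L^\infty(Q)$, and it is weak-$*$ closed by the observation after \eqref{eq:S-bound}. As $L^1(Q)$ is separable, $\calC$ is compact and metrizable in the weak-$*$ topology. The average $\calS(f_0,\cdot)$ preserves the Pauli bound, so it maps $\calC$ into itself by \eqref{eq:S-bound}. So does $\calF_\hbar$, by \eqref{eq:equil} and \eqref{eq:match}. Thus $\Phi(\calC)\subset\calC$.

Suppose $G_n\to G$ weak-$*$ in $\calC$. Proposition \ref{prop:moments}, with $f_{0,n}=f_0$ and $\hbar_n=\hbar$, gives $\Phi(G_n)\to\Phi(G)$ in measure on bounded sets. These functions are bounded by $1/\hbar$, so they also converge weak-$*$. Hence $\Phi$ is continuous, and the Schauder--Tychonoff theorem yields $G\in\calC$ with $\Phi(G)=G$. The function $f:=\calS(f_0,G)$ satisfies $\calF_\hbar(f)=G$, and by \eqref{eq:S-bound} it is a mild solution.
\end{proof}

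\begin{remark}\label{rem:delay}
Tonelli's delay method can replace the fixed point theorem. The values of $\Phi(G)$ up to time $t$ depend only on those of $G$ up to time $t$. So the rules $G_n(t)=0$ for $t\le1/n$ and $G_n(t)=\Phi(G_n)(t-1/n)$ for $t>1/n$ define $G_n\in\calC$ recursively. Let $G$ be the weak-$*$ limit of a subsequence. For $\varphi\in L^1(Q)$, along that subsequence, $\int_QG_n\varphi=\int_Q\Phi(G_n)\varphi(t+1/n,x,p)\to\int_Q\Phi(G)\varphi$. Hence $G=\Phi(G)$.
\end{remark}

\section{Conservation laws and entropy inequality}\label{sec:H}

Both \eqref{eq:cons} and \eqref{eq:H} reduce to one fact about real functions.

\begin{lemma}\label{lem:scalar}
Let $h,d:[0,\infty)\to\R$ be locally integrable, and suppose that
\begin{equation}\label{eq:scalar}
 h(t)\le e^{-t}h(0)+\int_0^te^{-(t-s)}\big(h(s)-d(s)\big)\,\ds\quad\text{for all }t\ge0 .
\end{equation}
Then $h(t)+\int_0^td(s)\,\ds\le h(0)$ for all $t\ge0$.
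\end{lemma}

\begin{proof}
The right-hand side $Y$ of \eqref{eq:scalar} is locally absolutely continuous, with $Y(0)=h(0)$ and $Y'=h-d-Y\le-d$ almost everywhere. Thus $h(t)\le Y(t)\le h(0)-\int_0^td(s)\,\ds$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $f$ be any mild solution, and put $F:=\calF_\hbar(f)$. By \eqref{eq:match} and \eqref{eq:S-bound}, $f=\calS(f_0,F)\in C([0,\infty);L^1_2)$.

\emph{Step 1: conservation laws.} Let $\psi\in\{1,p_1,p_2,p_3,|p|^2\}$. Integrating $f=\calS(f_0,F)$ against $\psi$ and using \eqref{eq:match}, we see that $h(t)=\pm\iint\psi f(t)\,\dx\dpp$ satisfies \eqref{eq:scalar} with $d=0$. Lemma \ref{lem:scalar}, used for both signs, gives \eqref{eq:cons}.

\emph{Step 2: the spatial moment.} Assume now that $X_0:=\iint|x|^2f_0\,\dx\dpp<\infty$. Let $w_j(x):=\min\{|x|^2,j\}$ and
\[
 W_j(t):=\intxp w_jf(t)\,\dx\dpp=\intxp w_jF(t)\,\dx\dpp ,
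\]
which is a bounded function of $t$. Since $w_j(x+\tau p)\le2w_j(x)+2\tau^2|p|^2$, the formula $f=\calS(f_0,F)$ and \eqref{eq:cons} give
\[
 W_j(t)\le2X_0+2t^2\|f_0\|_{L^1_2}+2\int_0^tW_j(s)\,\ds .
\]
Apply Gr\"onwall's inequality and let $j\to\infty$. With $V:=|x|^2+|p|^2$, we conclude that
\begin{equation}\label{eq:V}
 \intxp(1+V)F(t)\,\dx\dpp=\intxp(1+V)f(t)\,\dx\dpp\le C_T\quad\text{for }0\le t\le T,
\end{equation}
where $C_T$ depends only on $T$ and on upper bounds for $X_0$ and $\|f_0\|_{L^1_2}$.

\emph{Step 3: the entropy inequality.} For $0<z\le1/\hbar$ we have $-z\le\eta_\hbar(z)-z\log z\le0$ and $-z\log z=Vz+z\log(e^{-V}/z)\le Vz+e^{-V}$. Therefore
\begin{equation}\label{eq:eta}
 z\log^+z-(1+V)z-e^{-V}\le\eta_\hbar(z)\le z\log^+z,\quad 0\le z\le1/\hbar .
\end{equation}
Since $\log^+z\le\log^+(1/\hbar)$, it follows from \eqref{eq:V} that $\eta_\hbar(f(t))$ and $\eta_\hbar(F(t))$ are bounded in $L^1(\R^3\times\R^3)$ for $0\le t\le T$. So the functions
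\[
 h(t):=\mathscr H_\hbar(f(t)),\quad d(t):=\mathscr D_\hbar(f(t))=h(t)-\mathscr H_\hbar(F(t))
\]
are locally bounded, and $d\ge0$ by Lemma \ref{lem:compare}(ii). As $\eta_\hbar$ is convex and continuous on the closed interval $[0,1/\hbar]$, Jensen's inequality gives, for every $t\ge0$ and almost every $(x,p)$,
\[
 \eta_\hbar(f(t,x,p))\le e^{-t}\eta_\hbar(f_0(x-tp,p))+\int_0^te^{-(t-s)}\eta_\hbar\big(F(s,x-(t-s)p,p)\big)\,\ds .
\]
Integration in $(x,p)$ turns this into \eqref{eq:scalar}, and Lemma \ref{lem:scalar} yields \eqref{eq:H}.
\end{proof}

\section{Semiclassical limit}\label{sec:semi}

As $\hbar\to0$, weak compactness of the gain terms comes from the entropy instead of the Pauli bound.

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Put $G_n:=\calF_{\hbar_n}(f_n)$ and $Q_T:=(0,T)\times\R^3\times\R^3$.

\emph{Step 1: weak compactness.} By \eqref{eq:match} and \eqref{eq:cons}, the pairs $(f_{0,n},G_n)$ satisfy \eqref{eq:bounds} with a common $C_0$. The bound \eqref{eq:V} holds for $G_n$ with a common $C_T$. By Lemma \ref{lem:compare}(ii), \eqref{eq:H}, and the upper bound in \eqref{eq:eta},
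\[
 \mathscr H_{\hbar_n}(G_n(t))\le\mathscr H_{\hbar_n}(f_n(t))\le\mathscr H_{\hbar_n}(f_{0,n})\le\intxp f_{0,n}\log^+f_{0,n}\,\dx\dpp\le C .
\]
The lower bound in \eqref{eq:eta} now shows that $G_n\log^+G_n$ is bounded in $L^1(Q_T)$. Thus $(G_n)$ is uniformly integrable on $Q_T$, and it is tight by \eqref{eq:V}. By the Dunford--Pettis theorem and a diagonal argument, a subsequence converges to some $G$ weakly in $L^1(Q_T)$ for all $T$. The pair $(f_0,G)$ satisfies \eqref{eq:bounds}, by Fatou's lemma and the observation after \eqref{eq:S-bound}.

\emph{Step 2: identification of the limit.} Let $f:=\calS(f_0,G)$. Proposition \ref{prop:moments} with $\hbar=0$ gives $G_n\to M(f)$ in measure on bounded sets. By uniform integrability, tightness, and Vitali's theorem, the convergence holds in $L^1(Q_T)$. Hence $G=M(f)$, so $f$ is a mild solution of the classical equation. Finally, \eqref{eq:S} gives
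\[
 \sup_{0\le t\le T}\|f_n(t)-f(t)\|_{L^1}\le\|f_{0,n}-f_0\|_{L^1}+\|G_n-G\|_{L^1(Q_T)}\to0 .\qedhere
\]
\end{proof}

\end{document}
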